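\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{\bf Global solutions to planar magnetohydrodynamics coupled with radiative transfer for large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global existence and uniqueness of strong solutions are proved for a free boundary problem of planar magnetohydrodynamics coupled with the frequency-dependent, plane-parallel transfer equation in the comoving frame. The model contains Doppler shift, aberration, Planck emission and radiation pressure. The data are arbitrarily large and the heat conductivity may be constant. For constant opacities and conductivity, the solutions converge with a rate, on every finite time interval, to those of the equilibrium diffusion model.
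\end{abstract}

\section{Introduction}

In a hot star, photons carry a substantial part of the energy and of the pressure. If their mean free path is very short, they are in equilibrium with the matter. One then adds $\frac a3\theta^4$ to the pressure, $a\theta^4/\rho$ to the internal energy and a multiple of $\theta^3/\rho$ to the heat conductivity. This is the equilibrium diffusion model. In general, the radiation has to be described by its intensity, which obeys a kinetic equation. For planar magnetohydrodynamic flows this leads to the system
\begin{subequations}\label{E}
\begin{align}
&\rho_t+(\rho u)_x=0,\qquad x_-(t)<x<x_+(t),\quad t>0,\\
&(\rho u)_t+\big(\rho u^2+R\rho\theta+P+\tfrac12|\bb|^2\big)_x=(\lambda u_x)_x,\label{E2}\\
&(\rho\w)_t+(\rho u\w-b_1\bb)_x=(\mu\w_x)_x,\\
&\bb_t+(u\bb-b_1\w)_x=(\nu\bb_x)_x,\\
&C_v\rho(\theta_t+u\theta_x)+R\rho\theta u_x-(\kappa\theta_x)_x
=\lambda u_x^2+\mu|\w_x|^2+\nu|\bb_x|^2-c\rho\av{Q},\\
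&I_t+(u+c\omega)I_x+u_x\big(3\omega^2I-\omega^2\xi I_\xi-\omega(1-\omega^2)I_\omega\big)=c\rho\,\mathcal Q .\label{E6}
\end{align}
\end{subequations}
Here $\rho$ is the density, $\theta$ the temperature, $(u,\w)$ the velocity and $(b_1,\bb)$ the magnetic field, with $\w,\bb\in\mathbb R^2$ and $b_1$ constant. The coefficients $\lambda,\mu,\nu,R,C_v$, the radiation constant $a$ and the speed of light $c$ are positive constants. The intensity $I(x,t,\omega,\xi)\ge0$ depends on the direction cosine $\omega\in[-1,1]$ and the frequency $\xi>0$, both measured in the frame of the fluid. With $\av f=\frac12\int_{-1}^1f\,d\omega$, absorption, emission and scattering are given by
\[
\mathcal Q=\sigma_a(B-I)+\sigma_s(\av I-I),\qquad
B(\xi,\theta)=\frac{15a}{\pi^4}\frac{\xi^3}{e^{\xi/\theta}-1},
\]
so that $\int_0^\infty B\,d\xi=a\theta^4$. We write
\[
J=\int_0^\infty I\,d\xi,\quad Q=\int_0^\infty\mathcal Q\,d\xi,\quad
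E=\av J,\quad F=\av{\omega J},\quad P=\av{\omega^2J}.
\]
Thus $E$, $cF$ and $P$ are the energy density, the flux and the pressure of the radiation.

Equation \eqref{E6} is the plane-parallel transfer equation in the comoving frame to first order in $u/c$, and \eqref{E2} is the accompanying momentum balance. As is customary, the acceleration terms in the transfer equation and the inertia of the radiation are left out; see \cite[\S\S95--96]{MM} and \cite{Buchler,Castor}. The intensity is symmetric about the $x$-axis and responds only to the longitudinal velocity. If $b_1=0$ and $\w=0$, this is no further approximation. Otherwise it amounts to neglecting the transverse Doppler effect and the radiative shear stress, which do not appear in the equilibrium model either.

We assume that
\begin{equation}\label{kappa}
\kappa=\kappa(\theta)\in C^1(0,\infty),\qquad \kappa\ge\kappa_1>0 .
\end{equation}
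The opacities $\sigma_a,\sigma_s$ are nonnegative $C^1$ functions of $(v,\theta,\xi)\in(0,\infty)^3$, where $v=1/\rho$, such that for each $\delta>0$ and $j=a,s$
\begin{equation}\label{opacity}
\begin{aligned}
&\sigma_j\le C_\delta(1+\theta^{-3})&&\text{if }v\ge\delta,\\
&|\partial_v\sigma_j|+|\partial_\theta\sigma_j|+|\xi\partial_\xi\sigma_j|\le C_\delta&&\text{if }\delta\le v,\theta\le\delta^{-1}.
\end{aligned}
\end{equation}
The free boundaries move with the fluid. They are stress free, and insulated for both conduction and radiation:
\begin{equation}\label{EBC}
\big(\lambda u_x-R\rho\theta-P,\ \w,\ \bb,\ \theta_x\big)=0,\quad I(\omega)=I(-\omega)\qquad\text{at }x=x_\pm(t).
\end{equation}
Our purpose is to solve \eqref{E}--\eqref{EBC} globally for large data, and to derive the equilibrium diffusion model from it.

We now recall the related results. For the equilibrium diffusion model, large solutions were constructed by Umehara--Tani \cite{UT} for a radiative and reactive gas, and by Zhang--Xie \cite{ZX} for planar magnetohydrodynamics, if $\kappa\sim1+\theta^q$ with $q$ large enough. Qin--Yao \cite{QY} solved the free boundary problem for every $q\ge0$. Their paper is our starting point. It points to the difficulty of keeping the equation for the intensity, and replaces that equation by its formal limit. For flows without radiation we refer to \cite{KS,CW,HSS}, and for a model in which the radiative flux solves an elliptic equation to Zhang--Zhao \cite{ZZ}.

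Much less is known when the transfer equation is kept. The closest results are those of Ducomet--Ne\v casov\'a \cite{DN1,DN2} on large solutions in one dimension and of Ducomet--Feireisl--Ne\v casov\'a \cite{DFN} on weak solutions in three dimensions. In these works the transfer equation has no Doppler or aberration terms, the radiation acts on the fluid only through source terms of order zero, and the growth of the emission is restricted. Diffusion limits were studied formally in \cite{BD}, for simplified fluid models in \cite{DN3,JLZ}, and for a medium at rest in \cite{GHM}. To our knowledge, no large data result is available for a kinetic model in which radiation pressure does work on the fluid and the Doppler shift takes this work from the photons. It is this coupling that produces the pressure $\frac a3\theta^4$ of \cite{QY} in both the momentum and the energy equation.

The coupling causes three difficulties.

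First, the estimates of \cite{QY} rest on the bound for $\int\theta^4dx$ that comes from the energy. This bound is now lost, although the gas still emits at the rate $\theta^4$. Moreover, energy can circulate: emission raises $P$, the work of $P$ is dissipated by viscosity, and the heat is emitted again. We bound the total emission by observing that the transverse momentum of a photon is not Doppler shifted. We control the longitudinal momentum by using, along light rays, the momentum potential of Kazhikhov--Shelukhin \cite{KS}. This gives both bounds for the density.

Second, at the level of pointwise bounds this circulation is critical: the resulting estimate for $\sup J$ is linear in $\sup J$. We close it by showing that the density stays uniformly continuous up to a putative singular time. Maximal regularity then applies and supplies a small factor.

Third, $u_x$ contains $P/\lambda$, so photons are deflected by a local moment of their own distribution, without any smoothing. The direct estimate for the derivatives of $I$ is quadratic and does not exclude shocks in the photon gas. We show that along a ray $P_x$ is, up to a logarithm, the time derivative of a Hilbert transform of $\omega^2J$ in the angle. Such transforms are familiar from the Benney equations \cite{Zakharov}, and the exchange of a space derivative for a derivative along characteristics is in the spirit of Glassey--Strauss \cite{GS}.

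Section 2 contains the main results and the local theory. The a priori estimates are derived in Section 3, and the diffusion limit is proved in Section 4.

\section{Preliminaries and Main Results}

We normalize the total mass to one and use the mass coordinate $y=\int_{x_-(t)}^x\rho\,dx'\in[0,1]$. Put
\[
g=\frac{u_y}v,\qquad \Pi=\frac{R\theta}v+P+\frac12|\bb|^2,\qquad \Sigma=\lambda g-\Pi,
\]
\[
S=\frac{\lambda u_y^2+\mu|\w_y|^2+\nu|\bb_y|^2}v,\qquad \gamma(\omega)=\omega(1-\omega^2).
\]
The problem becomes
\begin{subequations}\label{L}
\begin{align}
&v_t=u_y,\label{L1}\\
&u_t=\Sigma_y,\label{L2}\\
&\w_t=\Big(b_1\bb+\frac{\mu\w_y}v\Big)_y,\label{L3}\\
&(v\bb)_t=\Big(b_1\w+\frac{\nu\bb_y}v\Big)_y,\label{L4}\\
&C_v\theta_t=\Big(\frac{\kappa\theta_y}v\Big)_y+S-R\theta g-c\av Q,\label{L5}\\
&I_t+\frac{c\omega}vI_y+g\big(3\omega^2I-\omega^2\xi I_\xi-\gamma I_\omega\big)=\frac cv\mathcal Q,\label{L6}
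\end{align}
\end{subequations}
with initial data $(v_0,u_0,\w_0,\bb_0,\theta_0,I_0)$ and
\begin{equation}\label{BC}
(\Sigma,\w,\bb,\theta_y)=0,\quad I(\omega)=I(-\omega)\qquad\text{at }y=0,1 .
\end{equation}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2$ and $L^\infty$ at a fixed time, and $L^rL^p$ for $L^r$ in $t$ with values in $L^p(0,1)$. For the intensity we use
\[
|I|_0=\operatorname*{ess\,sup}_{y,\omega,\xi}\,(1+\xi)^2|I|,\qquad
|I|_1=|I|_0+|I_y|_0+|I_\omega|_0+|\xi I_\xi|_0 .
\]
A solution is called \emph{strong} on $[0,T]$ if $v,\theta>0$ on $[0,1]\times[0,T]$, $I\ge0$, $v$ is Lipschitz continuous, and
\[
u,\Sigma,\w,\bb,\theta\in W_2^{2,1}((0,1)\times(0,T)),\qquad |I|_1+|I_t|_0\in L^\infty(0,T).
\]

\begin{theorem}\label{thm1}
Assume \eqref{kappa} and \eqref{opacity}. Let
\[
v_0\in W^{1,\infty},\quad u_0\in H^2,\quad \w_0,\bb_0\in H_0^1,\quad\theta_0\in H^1,\quad |I_0|_1<\infty,
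\]
with $\min v_0>0$, $\min\theta_0>0$ and $I_0\ge0$. Suppose that $\Sigma|_{t=0}$ and $I_0$ satisfy \eqref{BC}. Then the problem \eqref{L}--\eqref{BC} has a unique solution that is strong on every interval $[0,T]$. Moreover,
\[
v\ge C_0^{-1},\qquad x_+(t)-x_-(t)=\int_0^1v\,dy\le C_0(1+t),
\]
where $C_0$ is independent of $t$, $c$, $\kappa$ and the opacities.
\end{theorem}

\begin{remark}
No growth condition is imposed on $\kappa$, and no lower bound on the opacities. Constant conductivity together with constant opacities, hence with Stefan--Boltzmann emission, is included.
\end{remark}

For the second result, let $\kappa>0$, $\sigma_a>0$ and $\sigma_s\ge0$ be constants, and put $\sigma=\sigma_a+\sigma_s$. The equilibrium diffusion model consists of \eqref{L1}--\eqref{L4} with $P=\frac a3\theta^4$, the fluid conditions in \eqref{BC}, and
\begin{equation}\label{eq}
(C_v\theta+av\theta^4)_t+\Big(\frac{R\theta}v+\frac a3\theta^4\Big)u_y
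=\Big[\Big(\frac\kappa v+\frac{4ac}{3\sigma}\theta^3\Big)\theta_y\Big]_y+S .
\end{equation}
We call a solution of this model \emph{classical} if, on $[0,1]\times[0,T]$, the functions $v,\theta$ are positive, $v$ is $C^1$, and $u,\w,\bb,\theta\in C^{2+\alpha,1+\alpha/2}$ for some $\alpha\in(0,1)$. For $b_1=1$ this is the model of \cite{QY} with conductivity of the form $\kappa_1+\kappa_2\theta^3/\rho$. Theorem 2.1 and Remark 2.1 of that paper provide a classical solution for every $T$ and all compatible data with $v_0,\theta_0>0$, $v_0\in C^{1+\alpha}$ and the other components in $C^{2+\alpha}$.

\begin{theorem}\label{thm2}
Let $(\bar v,\bar u,\bar\w,\bar\bb,\bar\theta)$ be a classical solution of the equilibrium diffusion model on $[0,T]$. Let $(v,u,\w,\bb,\theta,I)$ solve \eqref{L}--\eqref{BC} with $(c,\sigma_a,\sigma_s)$ replaced by $\eps^{-1}(c,\sigma_a,\sigma_s)$, with the same fluid data, and with $I_0=B(\xi,\theta_0)$. There are $\eps_0,C>0$ such that for $\eps\le\eps_0$ and $t\le T$ one has $C^{-1}\le v\le C$ and
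\[
\|(v-\bar v,u-\bar u,\w-\bar\w,\bb-\bar\bb)\|^2+\|\theta^{1/2}-\bar\theta^{1/2}\|^2
+\int_0^1\av{|J^{1/2}-a^{1/2}\bar\theta^2|^2}\,dy\le C\eps .
\]
\end{theorem}

We record some consequences of the transfer equation. Integration in $\xi$ gives
\begin{equation}\label{J}
J_t+\frac{c\omega}vJ_y+g(4\omega^2J-\gamma J_\omega)=\frac cvQ .
\end{equation}
Hence, for every absolutely continuous $\phi(\omega)$ with $\gamma\phi'$ bounded,
\begin{equation}\label{mom}
(v\av{\phi J})_t+c\av{\omega\phi J}_y+vg\av{(\omega^2\phi+\gamma\phi')J}=c\av{\phi Q}.
\end{equation}
If $\phi$ is even, the flux $\av{\omega\phi J}$ vanishes at $y=0,1$.

The \emph{rays} $(Y,\Omega,\Xi)(t)$ are the solutions of
\begin{equation}\label{ray}
\dot Y=\frac{c\Omega}v,\qquad\dot\Omega=-\gamma(\Omega)g,\qquad\dot\Xi=-\Omega^2g\,\Xi,
\end{equation}
reflected at $y=0,1$. Along them
\begin{equation}\label{along}
\frac d{dt}\frac I{\Xi^3}=\frac{c\,\mathcal Q}{v\,\Xi^3},\qquad
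\frac d{dt}\frac J{\Xi^4}=\frac{c\,Q}{v\,\Xi^4}.
\end{equation}
The reflections can be removed by \emph{unfolding}. One extends $v,g,\theta,\Sigma,\Pi$ evenly, sets $I(-y,-\omega)=I(y,\omega)$, and continues all functions with period 2. This preserves \eqref{L6} and the Lipschitz continuity in $y$.

Finally, $(vg)_t=\Sigma_{yy}$ is equivalent to
\begin{equation}\label{Sigma}
\Sigma_t=\frac\lambda v\Sigma_{yy}-\lambda g^2-\Pi_t .
\end{equation}

\begin{lemma}\label{local}
Under the assumptions of Theorem \ref{thm1}, strong solutions are unique. One exists for a time that depends only on upper bounds for the initial values of
\begin{equation}\label{cont}
\|v\|_{W^{1,\infty}},\quad\|1/v\|_\infty,\quad\|1/\theta\|_\infty,\quad
\|(\Sigma,\w,\bb,\theta)\|_{H^1},\quad|I|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_0=u_0'/v_0$, and choose $L$ with $|g_0|\le L/2$ and $2/L\le\theta_0\le L/2$. For $T\le1$ let $\mathcal K$ be the closed convex set of continuous pairs $(\tilde g,\tilde\theta)$ on $[0,1]\times[0,T]$ with
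\[
|\tilde g|\le L,\qquad L^{-1}\le\tilde\theta\le L,\qquad
\|\tilde g_y\|_{L^2L^\infty}+\|\tilde\theta_y\|_{L^2L^\infty}\le1 .
\]
Given such a pair, put $v=v_0\exp\int_0^t\tilde g\,ds$. Then solve the following linear problems in turn:
\begin{itemize}
\item \eqref{L6} for $I$, with $\tilde g,\tilde\theta$ in place of $g,\theta$;
\item \eqref{L3}--\eqref{L4} for $\w,\bb$;
\item \eqref{L5} for $\theta$, with conductivity $\kappa(\tilde\theta)$, and with $\tilde\theta,v\tilde g$ in place of $\theta,u_y$ in the source terms;
\item \eqref{Sigma} for $\Sigma$, with $\tilde g$ in place of $g$.
\end{itemize}
Finally set $g=(\Sigma+\Pi)/\lambda$.

The unfolded rays form a Lipschitz flow, so \eqref{along} gives $I\ge0$ and $|I|_1+|I_t|_0\le C$. Testing each parabolic equation with the second derivative of its unknown bounds $\w,\bb,\theta,\Sigma$ in $W_2^{2,1}\cap L^\infty H^1$. Here $C$ depends only on \eqref{cont}. Thus $g$ and $\theta$ are bounded in $L^\infty H^1\cap H^1L^2$, and $g_y,\theta_y$ in $L^4L^\infty$. In particular
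\[
\|(g-g_0,\theta-\theta_0)\|_{L^\infty L^\infty}+\|(g_y,\theta_y)\|_{L^2L^\infty}\le CT^{1/4}.
\]
For small $T$ the map $(\tilde g,\tilde\theta)\mapsto(g,\theta)$ therefore sends $\mathcal K$ into a compact subset of itself. It is continuous, by these bounds and uniqueness for the linear problems. Schauder's theorem gives a fixed point. There $(vg)_t=\Sigma_{yy}$, so $u=u_0+\int_0^t\Sigma_y\,ds$ satisfies $u_y=vg$, and we have a strong solution.

Let $\delta$ denote the difference of two strong solutions. Test the differences of \eqref{L1}--\eqref{L6} with $\delta v,\delta u,\delta\w,\delta\bb,\delta\theta$ and $v(1+\xi)^2\delta I$. Since $|\delta P|^2+|\delta E|^2\le C\int_0^\infty(1+\xi)^2\av{|\delta I|^2}d\xi$, we get $\mathcal Z'\le k(t)\mathcal Z$ for a quantity $\mathcal Z$ equivalent to
\[
\|\delta(v,u,\w,\bb,\theta)\|^2+\int_0^1\!\!\int_0^\infty(1+\xi)^2\av{|\delta I|^2}\,d\xi dy .
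\]
The terms with $\delta u_y,\delta\w_y,\delta\bb_y,\delta\theta_y$ are absorbed by the dissipation. The function $k$ is a multiple of $1+\|(\w_y,\bb_y,\theta_y)\|_\infty^2+\|\bb_t\|^2$, summed over both solutions, and is integrable. Hence $\mathcal Z=0$.
\end{proof}

\section{Some a priori estimates}

Suppose that the maximal time of existence $T$ is finite. We shall bound the quantities \eqref{cont} on $[0,T)$, which contradicts Lemma \ref{local}. In this section $C$ denotes finite constants that may depend on $T$ and on the solution at hand, but not on the times $s,t,t_0,t_1,t_2<T$. Constants that may depend on $t_0$ are written $C(t_0)$. The constants $C_0$ depend only on the initial data and on $\lambda,R,C_v$.

After subtracting a constant from $u$, we have $\int_0^1u\,dy=0$ for all $t$. Then $h=\int_0^yu\,dy'$ vanishes at $y=0,1$, and
\begin{equation}\label{h}
h_t=\Sigma,\qquad\lambda(\ln v)_t=\lambda g=h_t+\Pi .
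\end{equation}

\subsection{Upper and lower bounds of density}

\begin{lemma}\label{energy}
We have
\begin{gather}
\int_0^1\big(\theta+vE+u^2+|\w|^2+v|\bb|^2\big)dy+\|h\|_\infty\le C_0,\label{en}\\
v\ge C_0^{-1},\qquad\int_0^1v\,dy\le C_0(1+t).\label{vlow}
\end{gather}
Moreover, there is $v^\sharp\in L^1(0,1)$ with $v(y,t)\le v^\sharp(y)$ for all $t<T$.
\end{lemma}

\begin{proof}
For $\phi=1$, \eqref{mom} reads $(vE)_t+cF_y+Pu_y=c\av Q$. Hence the integral of $C_v\theta+vE+\frac12(u^2+|\w|^2+v|\bb|^2)$ is conserved, which gives \eqref{en}. By \eqref{h},
\begin{equation}\label{rep}
\lambda\big(ve^{-h/\lambda}\big)_t=e^{-h/\lambda}v\Pi\ge0 .
\end{equation}
Thus $C_0^{-1}\le v\le C_0(1+\int_0^tv\Pi\,ds)$. Since $\int_0^1v\Pi\,dy\le C_0$, the remaining assertions follow, with $v^\sharp=C_0(1+\int_0^Tv\Pi\,ds)$.
\end{proof}

Next we bound the total emission. Let
\[
\eta(y,t)=\int_0^\infty(\sigma_aB+\sigma_s\av I)\,d\xi .
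\]

\begin{lemma}\label{emission}
One has $\theta\ge C^{-1}$, the opacities are bounded, and
\begin{equation}\label{eta}
\eta-CJ\le Q\le\eta\le C(\theta^4+E),\qquad\int_0^T\!\!\int_0^1\eta\,dydt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Where $\theta\le1$, it follows from \eqref{L5}, \eqref{vlow} and \eqref{opacity} that
\[
C_v\theta_t-\Big(\frac{\kappa\theta_y}v\Big)_y\ge-\frac{R^2\theta^2}{4\lambda v}-c\int_0^\infty\sigma_aB\,d\xi\ge-C\theta .
\]
The minimum principle gives $\theta\ge e^{-Ct}\min\{1,\min\theta_0\}$. So the opacities are bounded, and the pointwise inequalities follow.

The function $\phi=\sqrt{1-\omega^2}$ satisfies $\omega^2\phi+\gamma\phi'=0$. Therefore \eqref{mom} yields
\begin{equation}\label{perp}
\frac d{dt}\int_0^1v\av{\sqrt{1-\omega^2}\,J}\,dy=c\int_0^1\av{\sqrt{1-\omega^2}\,Q}\,dy .
\end{equation}
The right side is at least $c\int_0^1(\frac\pi4\eta-CE)dy$. We integrate in time and use Lemma \ref{energy}.
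\end{proof}

\begin{lemma}\label{weighted}
The function
\[
V(t)=\int_0^1\Big(\frac S{\theta^{1/2}}+\frac{\theta_y^2}{v\theta^{3/2}}\Big)dy
\]
is integrable on $(0,T)$, and
\begin{equation}\label{ub}
\|u\|_\infty+\|\bb\|_\infty^2\le C(1+V),\qquad\|\theta\|_\infty\le C+CV\|v\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{L5} by $\theta^{-1/2}$. We have $R\theta^{1/2}|g|\le\frac12S\theta^{-1/2}+C\theta^{3/2}$ and $\av Q\theta^{-1/2}\le C\eta$. Hence
\begin{equation}\label{V1}
\int_0^tV\,ds\le C+C\int_0^t\|\theta\|_\infty^{1/2}ds .
\end{equation}
The set $\{y:\theta>K\}$ has measure at most $C_0/K$. For large $K$, integration of $(\theta^{1/4})_y$ over this set gives
\[
\|\theta\|_\infty^{1/2}\le2K^{1/2}+V\int_{\{\theta>K\}}v^\sharp\,dy .
\]
As $v^\sharp\in L^1$, the last integral tends to zero uniformly in $t$ when $K\to\infty$. We fix $K$ so large that its contribution to \eqref{V1} can be absorbed. Then $V\in L^1(0,T)$ and $\|\theta\|_\infty^{1/2}\le C(1+V)$, so that $\int_0^1S\,dy\le C(1+V)^2$. The first part of \eqref{ub} now follows from
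\begin{equation}\label{ubS}
\|u\|_\infty+\|\bb\|_\infty^2\le\int_0^1\big(|u_y|+2|\bb||\bb_y|\big)dy\le C_0(1+t)^{1/2}\Big(\int_0^1S\,dy\Big)^{1/2}.
\end{equation}
For the second, integration of $(\theta^{1/2})_y$ gives $\|\theta\|_\infty\le C+CV\int_0^1v\theta^{1/2}dy$.
\end{proof}

Although $g$ is not yet under control, the blue shift of a photon is.

\begin{lemma}\label{doppler}
On every ray, $\Xi(t)\le C\,\Xi(s)$ for $s\le t$. Consequently,
\begin{equation}\label{Jsup}
\|J(t)\|_\infty\le C\|J(t_0)\|_\infty+C\int_{t_0}^t\|\theta\|_\infty^4\,ds,\qquad t_0\le t<T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ray}, $\Xi^2(1-\Omega^2)$ is constant and $\frac d{dt}(\Xi|\Omega|)=-g\,\Xi|\Omega|$. Since $\Pi\ge0$,
\[
\lambda g\ge h_t=\frac d{dt}h(Y(t),t)-\frac{c\Omega}vu .
\]
By \eqref{en}, \eqref{vlow} and \eqref{ub}, the integral of $g$ over any piece of the ray is therefore at least $-C$. This proves the first assertion. The second follows from \eqref{along}, \eqref{eta} and Gr\"onwall's inequality.
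\end{proof}

The next lemma controls the impulse of the radiation pressure on each single fluid particle.

\begin{lemma}\label{crossing}
Let $\tilde J\ge0$ be a Lipschitz solution of \eqref{J} on $[t_1,t_2]$, with a bounded function $\tilde Q$ in place of $Q$ and with the reflection condition. Put $\tilde G=\av{|\omega|\tilde J}$ and $\tilde P=\av{\omega^2\tilde J}$. Then
\begin{equation}\label{cr1}
\sup_{[t_1,t_2]}\int_0^1v\tilde G\,dy+\int_{t_1}^{t_2}\!\!\int_0^1v\Pi\tilde G\,dydt
\le C\int_0^1(v\tilde G)(t_1)\,dy+C\int_{t_1}^{t_2}\!\!\int_0^1\av{|\tilde Q|}\,dydt .
\end{equation}
If $y_0\in[0,1]$, $0<d\le\frac12$ and $U=(y_0-d,y_0+d)\cap(0,1)$, then
\begin{equation}\label{cr2}
\int_{t_1}^{t_2}\tilde P(y_0,t)\,dt\le\frac{C_0}c\sup_{[t_1,t_2]}\int_0^1v\tilde G\,dy
+C_0\int_{t_1}^{t_2}\!\!\int_U\Big(\av{|\tilde Q|}+\Big(\frac1d+|u|\Big)\tilde G\Big)dydt .
\end{equation}
\end{lemma}

\begin{proof}
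Both $\phi=|\omega|$ and $\phi=\omega$ satisfy $\omega^2\phi+\gamma\phi'=\phi$. We multiply \eqref{mom} by $e^{h/\lambda}$ and use \eqref{h}. The term with $\Sigma$ disappears, and
\begin{equation}\label{cr3}
\big(e^{h/\lambda}v\av{\phi\tilde J}\big)_t+c\big(e^{h/\lambda}\av{\omega\phi\tilde J}\big)_y
+\frac{e^{h/\lambda}}\lambda v\Pi\av{\phi\tilde J}
=c\,e^{h/\lambda}\Big(\av{\phi\tilde Q}+\frac u\lambda\av{\omega\phi\tilde J}\Big).
\end{equation}
All moments of $\tilde J$ that occur here are bounded in modulus by $\tilde G$. For $\phi=|\omega|$, integration in $y$ and Gr\"onwall's inequality give \eqref{cr1}, because $\|u\|_\infty\in L^1(0,T)$.

Let $\mathcal M$ be the right side of \eqref{cr2}, and let $\psi=(1-|y-y_0|/d)_+$. Testing \eqref{cr3} for $\phi=|\omega|$ with $\psi$ gives $\iint\psi v\Pi\tilde G\le C_0c\mathcal M$. Now take $\phi=\omega$ and multiply by $\psi$. Integrate in time and over one of the intervals $(y_0-d,y_0)$, $(y_0,y_0+d)$ that lies in $(0,1)$. The boundary term at $y_0$ is $\pm c\int(e^{h/\lambda}\tilde P)(y_0,t)\,dt$, and all other terms are bounded by $C_0c\mathcal M$. This proves \eqref{cr2}. Of the earlier estimates, only \eqref{en} was used for it.
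\end{proof}

\begin{lemma}\label{density}
We have $v\le C$ and
\begin{equation}\label{L2b}
\int_0^T\big(\|\theta\|_\infty+\|(u_y,\w_y,\bb_y)\|^2+\|\Pi\|^2\big)dt\le C .
\end{equation}
As $t\uparrow T$, $v(\cdot,t)$ converges uniformly to a positive continuous function $v^*$.
\end{lemma}

\begin{proof}
Lemma \ref{crossing} for $\tilde J=J$ and $d=\frac12$, together with \eqref{eta} and $P^2\le\Pi\av{|\omega|J}$, gives
\[
\sup_y\int_0^TP\,dt+\int_0^T\|P\|^2dt\le C .
\]
Write \eqref{rep} as a linear equation for $ve^{-h/\lambda}$, with coefficient $P+\frac12|\bb|^2$ and source $R\theta e^{-h/\lambda}$. With \eqref{ub} we find
\[
\|v(t)\|_\infty\le C+C\int_0^t\|\theta\|_\infty ds\le C+C\int_0^tV\|v\|_\infty ds .
\]
Hence $v\le C$ and $\|\theta\|_\infty\in L^1(0,T)$. By \eqref{en} and \eqref{ub}, $\theta$ and $|\bb|^2$ are now square integrable in $(y,t)$, and so is $\Pi$. Integration of \eqref{L5} gives $\iint S\le C+C\iint(\theta^2+\eta)\le C$. This proves \eqref{L2b}.

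It follows that $h_t=\Sigma\in L^2L^2$. Since $h_y\in L^\infty L^2$, we get $\|h(t)-h(s)\|_\infty\le C|t-s|^{1/4}$. Also $\|\theta\|_\infty+\|\bb\|_\infty^2\in L^1(0,T)$. By \eqref{h}, the uniform convergence of $\ln v$ will therefore follow from
\begin{equation}\label{tail}
\lim_{t\uparrow T}\ \sup_y\int_t^TP\,ds=0 .
\end{equation}

Fix $t_1<T$. Let $\tilde J$ solve \eqref{J} with $\tilde Q=\eta$ and $\tilde J(t_1)=0$. By \eqref{along}, $Q\le\eta$ and Lemma \ref{doppler}, we have $J\le\tilde J+C\|J(t_1)\|_\infty$ on $[t_1,T)$. Applying \eqref{cr1} and \eqref{cr2} to $\tilde J$, we obtain for $t\ge t_1$
\[
\sup_y\int_t^TP\,ds\le C\int_{t_1}^T\!\!\int_0^1\eta\,dyds+C\|J(t_1)\|_\infty(T-t).
\]
Let first $t\uparrow T$ and then $t_1\uparrow T$. By \eqref{eta}, this gives \eqref{tail}.
\end{proof}

\subsection{Upper bounds of temperature and intensity}

We shall use the following estimate twice. Let $f\in W_2^{2,1}$ solve $\alpha f_t=(f_y/v)_y+f_1$, where $C^{-1}\le\alpha\le C$ and either $f$ or $f_y$ vanishes at $y=0,1$. Then
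\begin{equation}\label{H1}
\frac d{dt}\int_0^1\frac{f_y^2}v\,dy+\frac1C\Big(\|f_t\|^2+\Big\|\Big(\frac{f_y}v\Big)_y\Big\|^2\Big)
\le C(1+\|u_y\|^2)\|f_y\|^2+C\|f_1\|^2 .
\end{equation}
To see this, multiply by $f_t$ and put $q=f_y/v$. The only additional term is $\frac12\int u_yq^2dy$, which is at most $\|u_y\|\|q\|\|q\|_\infty$ in modulus. It is handled by $\|q\|_\infty^2\le\|q\|^2+2\|q\|\|q_y\|$ and $q_y=\alpha f_t-f_1$.

\begin{lemma}\label{wb}
It holds that
\[
\sup_{t<T}\|(\w_y,\bb_y)\|+\int_0^T\big(\|(\w_t,\bb_t)\|^2+\|(\w_y,\bb_y)\|_\infty^4\big)dt\le C .
\]
\end{lemma}

\begin{proof}
Apply \eqref{H1} to $\w$ with $\mu f_1=b_1\bb_y$, and to $\bb$ with $\nu f_1=b_1\w_y-u_y\bb$. Since $\|u_y\bb\|\le\|u_y\|\|\bb_y\|$, Gr\"onwall's inequality applies by \eqref{L2b}. The last bound follows from the inequality for $\|q\|_\infty$.
\end{proof}

We now come to the critical estimate.

\begin{lemma}\label{critical}
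One has $\theta\le C$, $|I|_0\le C$ and $\int_0^T\|u_y\|^8dt\le C$.
\end{lemma}

\begin{proof}
We use de Simon's maximal regularity theorem \cite{deSimon}. If $\mathcal A$ is a positive definite self-adjoint operator in a Hilbert space, $1<r<\infty$ and $h'+\mathcal Ah=f$, then
\[
\|\mathcal Ah\|_{L^r(t_0,t)}\le C\big(\|\mathcal Ah(t_0)\|+\|f\|_{L^r(t_0,t)}\big),
\]
with $C$ independent of the interval. Take $\mathcal A=-(\lambda/v^*)\partial_y^2$ in $L^2(v^*dy)$, with Dirichlet conditions. By \eqref{h},
\[
h_t+\mathcal Ah=\lambda\Big(\frac1v-\frac1{v^*}\Big)h_{yy}-\Pi .
\]
If $t_0$ is close to $T$, Lemma \ref{density} allows us to absorb the first term on the right. Thus, with all time norms taken over $(t_0,t)$,
\begin{equation}\label{MR}
\|u_y\|_{L^rL^2}\le C(t_0)+C\|\Pi\|_{L^rL^2},\qquad r=\tfrac83,\ 8 .
\end{equation}

Put
\[
X=\sup_{[t_0,t]}\|\theta\|^2+\int_{t_0}^t\|\theta_y\|^2ds,\qquad\delta=\int_{t_0}^T\|\Pi\|^2ds .
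\]
Interpolation gives $\|\theta\|_{L^4L^\infty}^2\le CX$. Since $\|P\|^2\le C\|J\|_\infty$ by \eqref{en}, it follows from \eqref{Jsup} and Lemma \ref{wb} that
\begin{equation}\label{PiX}
\sup_{[t_0,t]}\big(\|J\|_\infty+\|\Pi\|^2\big)\le C(t_0)+CX^2 .
\end{equation}
The source in \eqref{L5} is at most $C(S+\theta^2+E)$. The integral of this in $y$ is at most $C\Psi$, where $\Psi=1+\|u_y\|^2+\|\Pi\|^2$. Testing \eqref{L5} with $\theta$, we get
\[
X\le C(t_0)+C\|\theta\|_{L^4L^\infty}\|\Psi\|_{L^{4/3}},\qquad\text{hence}\qquad X\le C(t_0)+C\|\Psi\|_{L^{4/3}}^2 .
\]
By \eqref{MR} and \eqref{PiX},
\[
X^2\le C(t_0)+C\Big(\int_{t_0}^t\|\Pi\|^{8/3}ds\Big)^3
\le C(t_0)+C\delta^3\sup_{[t_0,t]}\|\Pi\|^2\le C(t_0)+C\delta^3X^2 .
\]
By \eqref{L2b} we can fix $t_0$ with $C\delta^3\le\frac12$. Then $X$, $J$ and $\|\Pi\|$ are bounded up to $T$. Now \eqref{MR} with $r=8$ gives $u_y\in L^8L^2$, and so $\Psi\in L^4(0,T)$.

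The bound for $\theta$ follows by De Giorgi's method. For $k\ge\max\theta_0$ let $A_k=\{t<T:\|\theta(t)\|_\infty>k\}$. Testing \eqref{L5} with $(\theta-k)_+$ gives, as above,
\[
\|(\theta-k)_+\|_{L^4(0,T;L^\infty)}\le C\|\Psi\|_{L^{4/3}(A_k)}\le C|A_k|^{1/2}.
\]
Thus $(l-k)^4|A_l|\le C|A_k|^2$ for $l>k$, and the usual iteration shows that $|A_k|=0$ for large $k$.

Finally, \eqref{along} and Lemma \ref{doppler} give $|I(t)|_0\le C+C\int_0^t|I|_0\,ds$, so that $|I|_0\le C$.
\end{proof}

\subsection{Estimates of the derivatives of $(v,u,\theta,I)$}

\begin{lemma}\label{first}
The function $m=1+\|g\|_\infty+\|\theta_y\|_\infty+\|\bb_y\|_\infty$ belongs to $L^4(0,T)$, and
\[
\sup_{t<T}\big(\|\Sigma\|+\|\theta_y\|+\|u\|_\infty+\|v_y\|_\infty\big)+\int_0^T\|\theta_t\|^2dt\le C .
\]
\end{lemma}

\begin{proof}
Now $\Pi$ is bounded, so $|g|\le C(1+|\Sigma|)$ and $\Sigma\in L^8L^2$. By \eqref{mom} with $\phi=\omega^2$,
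\begin{equation}\label{Pt}
vP_t=-c\av{\omega^3J}_y+O(1+|g|).
\end{equation}
Multiply \eqref{Sigma} by $v\Sigma$, and integrate the flux term of \eqref{Pt} by parts. This gives
\[
\frac d{dt}\int_0^1v\Sigma^2dy+\lambda\|\Sigma_y\|^2\le C+C\int_0^1\Sigma^4dy+C\|\Sigma\|\big(\|\theta_t\|+\|\bb_t\|\big).
\]
We add \eqref{H1} for $f=\int_1^\theta\kappa(z)\,dz$, where $|f_1|\le C(1+\Sigma^2+|\w_y|^2+|\bb_y|^2)$, and use $\int\Sigma^4dy\le2\|\Sigma\|^3\|\Sigma_y\|$. The result is
\begin{align*}
&\frac d{dt}\int_0^1\Big(v\Sigma^2+\frac{f_y^2}v\Big)dy
+\frac1C\Big(\|\Sigma_y\|^2+\|\theta_t\|^2+\Big\|\Big(\frac{f_y}v\Big)_y\Big\|^2\Big)\\
&\qquad\le C(1+\|u_y\|^2)\|f_y\|^2+C\big(1+\|\Sigma\|^6+\|\bb_t\|^2+\|(\w_y,\bb_y)\|_\infty^4\big).
\end{align*}
Gr\"onwall's inequality and interpolation give all assertions except the one for $v_y$.

For this, put $z=\lambda v_y/v-u+vF/c$. By \eqref{h}, and \eqref{mom} with $\phi=\omega$,
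\[
z_t=\frac{R\theta_y}v-\frac{R\theta v_y}{v^2}+\bb\cdot\bb_y-\frac{vgF}c+\av{\omega Q}.
\]
Hence $|z_t|\le C(|z|+m)$, and $z$ is bounded.
\end{proof}

It remains to exclude shocks in the photon gas. We work with the unfolded problem. Fix $t_0<t_1<T$ and set
\[
N=3+\sup_{[t_0,t_1]}|I|_1,\qquad\Lambda=\ln N>1 .
\]
On $[t_0,t_1]$ the flow \eqref{ray} is bi-Lipschitz in the variables $(y,\omega,\ln\xi)$. So the chain rule and the variational equations below hold along almost every ray for almost every time.

\begin{lemma}\label{hilbert}
For almost every ray, $A(t)=\int_{t_0}^tg_y(Y(s),s)\,ds$ satisfies
\[
|A(t)|\le C\Lambda,\qquad t_0\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{first}, $\lambda g_y=\Sigma_y+P_y+O(m)$. If $u$ is extended as an odd function, then
\[
\Sigma_y=u_t=\frac d{dt}u(Y(t),t)-c\Omega g
\]
as long as $Y$ is not an integer. The function $Y$ is monotone and has bounded speed, so it passes at most $C$ integers. As $u$ is bounded, the integral of $\Sigma_y$ along the ray is bounded by $C$.

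To treat $P_y$, let $k(z)=z/(z^2+N^{-2})$. This kernel satisfies
\begin{equation}\label{kernel}
\int_{-2}^2\big(|k|+|zk'|\big)dz\le C\Lambda,\qquad\int_{-2}^2|1-zk|\,dz\le\frac\pi N .
\end{equation}
Define
\[
W(y,t,\Omega)=v\av{\omega^2k(\Omega-\omega)J}.
\]
Since $J$ is bounded, $|W|\le C\Lambda$. We compute $W_t$ from \eqref{mom} with $\phi=\omega^2k(\Omega-\omega)$. Below, $k$ and $k'$ are evaluated at $\Omega-\omega$. We find
\begin{align*}
W_t+\frac{c\Omega}vW_y-\gamma(\Omega)gW_\Omega
={}&c\av{\omega^2(\Omega-\omega)kJ_y}+vg\av{\omega^2(\gamma(\omega)-\gamma(\Omega))k'J}\\
&-vg\av{(\omega^4+2\omega\gamma(\omega))kJ}+\frac{c\Omega v_y}{v^2}W+c\av{\omega^2kQ}.
\end{align*}
Because $|J_y|\le N$, the first term on the right equals $cP_y+O(1)$ by \eqref{kernel}. Because $|\gamma(\omega)-\gamma(\Omega)|\le2|\Omega-\omega|$, the second is $O(m\Lambda)$, and so are the other three. The left side is the derivative of $W$ along the ray. Thus
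\[
cP_y=\frac{dW}{dt}+O(m\Lambda),
\]
and integration in time completes the proof.
\end{proof}

\begin{lemma}\label{lipschitz}
We have $|I|_1+\|\Sigma_y\|\le C$ on $[0,T)$.
\end{lemma}

\begin{proof}
Let $\zeta=\ln\Xi$. A variation $(Y',\Omega',\zeta')$ of a ray satisfies
\begin{gather*}
\dot Y'=\frac cv\Omega'-\frac{c\Omega v_y}{v^2}Y',\\
\dot\Omega'=-\gamma(\Omega)\dot AY'-(1-3\Omega^2)g\,\Omega',\qquad
\dot\zeta'=-\Omega^2\dot AY'-2\Omega g\,\Omega' .
\end{gather*}
Consider
\[
Z=\big(\Lambda Y',\ \Omega'+\gamma(\Omega)AY',\ \zeta'+\Omega^2AY'\big).
\]
By Lemma \ref{hilbert}, $|Z|$ is comparable to $\Lambda|Y'|+|\Omega'|+|\zeta'|$, with constants independent of $N$. The terms with $\dot A$ cancel in $\dot Z$, and $|\dot Z|\le C(\Lambda+m)|Z|$. Hence, in the metric $\Lambda|dy|+|d\omega|+|d\zeta|$, the flow between the times $s,t\in[t_0,t_1]$ has Lipschitz constant at most $Ce^{C_1\Lambda|t-s|}$. Here $C$ and $C_1$ do not depend on $t_0$, $t_1$ or $N$.

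We measure $I$ in the corresponding norm
\[
n(t)=|I|_0+\Lambda^{-1}|I_y|_0+|I_\omega|_0+|\xi I_\xi|_0 .
\]
By \eqref{opacity} and Lemmas \ref{critical} and \ref{first}, the same norm of $\mathcal Q/v$ is at most $C(m+n)$. By \eqref{along}, on each ray
\[
I(t)=e^{3(\zeta(t)-\zeta(t_0))}I(t_0)+\int_{t_0}^te^{3(\zeta(t)-\zeta(s))}\frac{c\,\mathcal Q}v(s)\,ds .
\]
Moreover $|\zeta(t)-\zeta(s)|\le\int_0^Tm\,d\tau\le C$, so the weight $(1+\Xi)^2$ changes only by a bounded factor. Differentiating with respect to the end point of the ray, we get
\[
n(t)\le Ce^{C_1\Lambda(t-t_0)}n(t_0)+C\int_{t_0}^te^{C_1\Lambda(t-s)}(m+n)(s)\,ds .
\]
Gr\"onwall's inequality for $e^{-C_1\Lambda(t-t_0)}n(t)$ yields $n(t)\le C(1+|I(t_0)|_1)N^{C_1(T-t_0)}$. Fix $t_0$ with $C_1(T-t_0)\le\frac12$. Since $|I|_1\le\Lambda n$, we arrive at
\[
N\le C(t_0)N^{1/2}\ln N .
\]
So $N$ is bounded independently of $t_1$.

By \eqref{Pt} and Lemmas \ref{wb} and \ref{first}, $\Pi_t$ and $g^2$ now belong to $L^2((0,1)\times(0,T))$. Testing \eqref{Sigma} with $\Sigma_{yy}$ bounds $\|\Sigma_y\|$.
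\end{proof}

All quantities in \eqref{cont} are thus bounded on $[0,T)$, and the solution extends beyond $T$. This contradiction and Lemma \ref{energy} prove Theorem \ref{thm1}.

\section{The equilibrium diffusion limit}

We prove Theorem \ref{thm2} by the relative entropy method \cite{Dafermos,FN}, which was applied to radiative problems in \cite{DN3,GHM}. In Lagrangian coordinates the method needs a bound for $\theta$ in $L^1L^\infty$ that is uniform in $\eps$. We obtain it by a continuity argument, which is closed by using \eqref{cr2} on the scale of one mean free path.

In this section $C$ depends only on the coefficients, $T$ and the limit solution. We put $Q=\sigma_a(a\theta^4-J)+\sigma_s(E-J)$. Then \eqref{J}, \eqref{perp} and \eqref{cr2} hold with $c/\eps$ and $Q/\eps$ in place of $c$ and $Q$. The estimates \eqref{en}, \eqref{vlow} and \eqref{ubS} hold uniformly in $\eps$. Let $\eps\le\frac12$ be so small that $v_0<\eps^{-2}$, and let $[0,T_\eps]$ be the largest subinterval of $[0,T]$ starting at zero on which
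\begin{equation}\label{boot}
v\le\eps^{-2}.
\end{equation}

\subsection{Entropy estimates}

For each $\eps$, $J$ is bounded away from zero by \eqref{along}. Define
\[
\Theta=(J/a)^{1/4},\qquad\vartheta_a=\theta,\qquad\vartheta_s=(E/a)^{1/4},
\]
\[
d_j=(\vartheta_j^4-\Theta^4)\Big(\frac1\Theta-\frac1{\vartheta_j}\Big)\ge0,\qquad
\mathcal C=a\sum_{j=a,s}\sigma_j\av{d_j}.
\]
For $z>0$ and $d(z)=(z^4-1)(1-1/z)$ we have
\begin{equation}\label{elem}
\max\big\{|z^4-1|,\ \tfrac43|z^3-1|\big\}\le2d(z)^{1/2}+Cd(z).
\end{equation}
Indeed, near $z=1$ the left side and $2d^{1/2}$ are both $4|z-1|+O(|z-1|^2)$, and away from $z=1$ we have $1+z^4\le Cd$. Note that $d_j=\Theta^3d(\vartheta_j/\Theta)=\vartheta_j^3d(\Theta/\vartheta_j)$.

The pressure, energy and entropy of gas and radiation together are
\[
p=\frac{R\theta}v+P,\qquad e=C_v\theta+vE,\qquad s=C_v\ln\theta+R\ln v+\frac43av\av{\Theta^3}.
\]
Multiply \eqref{L5} by $1/\theta$ and \eqref{J} by $v/\Theta$. The Doppler terms cancel after averaging in $\omega$, and we obtain $s_t=\mathsf j_y+\varsigma$, where
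\[
\mathsf j=\frac{\kappa\theta_y}{v\theta}-\frac{4ac}{3\eps}\av{\omega\Theta^3},\qquad
\varsigma=\frac{\kappa\theta_y^2}{v\theta^2}+\frac S\theta+\frac c{\eps^2}\mathcal C .
\]
Since $\mathsf j=0$ at $y=0,1$ and $s\le C(\theta+v+vE)$, the function $D(t)=\int_0^1\varsigma\,dy$ satisfies $\int_0^TD\,dt\le C$.

\begin{lemma}\label{thetaD}
On $[0,T_\eps]$ one has
\[
\|\theta\|_\infty+\|u\|_\infty+\|\bb\|_\infty^2+\int_0^1\Big(|u_y|+\frac{|\theta_y|}\theta\Big)dy\le C(1+D).
\]
\end{lemma}

\begin{proof}
Let $2M=\|\theta\|_\infty$. We may assume $M>1+\int_0^1\theta\,dy$. Integration of $(\ln\theta)_y$ gives
\[
(\ln2)^2\le CD\int_{\{\theta>M\}}v\,dy .
\]
By \eqref{en}, the part of $\{\theta>M\}$ where $\vartheta_s\ge M/4$ contributes at most $CM^{-4}$ to the integral. On the remaining part, $\Theta\le M/2$ for at least half of the directions, so $\mathcal C\ge M^3/C$. That part has measure at most $C\eps^2DM^{-3}$, and by \eqref{boot} it contributes at most $CDM^{-3}$. Thus $M^3\le CD(1+D)$, which proves the bound for $\theta$. Now $\int_0^1S\,dy\le C(1+D)^2$, and the other bounds follow from \eqref{ubS} and \eqref{vlow}.
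\end{proof}

\subsection{Relative entropy estimates}

Let $\bar p,\bar e,\bar s$ be the equilibrium values of $p,e,s$, obtained for $v=\bar v$ and $\Theta=\theta=\bar\theta$, and regard them as functions of $(\bar v,\bar\theta)$. They satisfy $\bar\theta\,d\bar s=d\bar e+\bar p\,d\bar v$ and $\bar s_v=\bar p_\theta$. With $\chi=\bar\theta^3\bar\theta_y$, equation \eqref{eq} reads
\begin{equation}\label{bars}
\bar\theta\bar s_t=\bar q_y+\bar S,\qquad\bar q=\frac{\kappa\bar\theta_y}{\bar v}+\frac{4ac}{3\sigma}\chi .
\end{equation}
With $\Phi(z)=z-1-\ln z$, put
\begin{align*}
\mathcal H={}&\frac12|u-\bar u|^2+\frac12|\w-\bar\w|^2+\frac v2|\bb-\bar\bb|^2\\
&+C_v\bar\theta\,\Phi\Big(\frac\theta{\bar\theta}\Big)+R\bar\theta\,\Phi\Big(\frac v{\bar v}\Big)
+\frac{av}3(\Theta-\bar\theta)^2(3\Theta^2+2\Theta\bar\theta+\bar\theta^2)
\end{align*}
and $\mathcal E(t)=\int_0^1\av{\mathcal H}\,dy$. The average of the second line equals $e-\bar e-\bar\theta(s-\bar s)+\bar p(v-\bar v)$, and $\mathcal E(0)=0$.

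Fix $K$ with $2/K\le\bar\theta\le K/2$ and $\bar v\le K/2$. Since $v\ge C_0^{-1}$, we have $(v-\bar v)^2/v\le C\mathcal H$, and
\begin{equation}\label{res}
1+v+\theta+|\ln\theta|+v\Theta^4\le C\mathcal H\qquad\text{unless }v\le K\text{ and }K^{-1}\le\theta,\Theta\le K .
\end{equation}

\begin{lemma}\label{relative}
On $[0,T_\eps]$ one has $\mathcal E\le C\eps$.
\end{lemma}

\begin{proof}
We write $\mathcal R$ for any function of $(y,t)$ with
\[
\int_0^1|\mathcal R|\,dy\le C(1+D)(\mathcal E+\eps).
\]
By Lemma \ref{thetaD}, examples are $(1+\theta)\av{\mathcal H}$, $\mathcal C^{1/2}$, $\mathcal C/\eps$, $\eps u_y$ and $\eps\theta_y/\theta$.

Let $\ell=\ln(\theta/\bar\theta)$. Suppose that $f(v,\theta,\Theta)$ is smooth and, for $v\ge C_0^{-1}$, bounded by a multiple of the left side of \eqref{res}. Then
\begin{equation}\label{taylor}
f=\bar f+\bar f_v(v-\bar v)+(\bar f_\theta+\bar f_\Theta)\bar\theta\ell+O\big(\mathcal H+d_a^{1/2}\big),
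\end{equation}
where the bars mean evaluation at $(\bar v,\bar\theta,\bar\theta)$. In the compact range excluded in \eqref{res}, this is Taylor's formula together with $|\Theta-\theta|\le Cd_a^{1/2}$. Elsewhere it follows from \eqref{res}.

\emph{Step 1: the relative entropy identity.} Let $\U=(u,\w,\bb)$, and let $[\cdot,\cdot]$ be the scalar product with weights $\lambda,\mu,\nu$, so that $S=[\U_y,\U_y]/v$. Put $S_1=[\U_y/v-\bar\U_y/\bar v,\ \U_y-\bar\U_y]$. By \eqref{L1}--\eqref{L4}, the integral of the first line of $\mathcal H$ has the time derivative
\[
\int_0^1\Big((p-\bar p)(u-\bar u)_y-S_1-\frac12\bar u_y|\bb-\bar\bb|^2-(v-\bar v)(\bb-\bar\bb)\cdot\bar\bb_t\Big)dy .
\]
The last two terms are of type $\mathcal R$. The integral of the second line has the time derivative
\[
\int_0^1\Big(S-(p-\bar p)u_y-\bar\theta\varsigma+\bar\theta_y\mathsf j-\bar\theta_t(s-\bar s)+\bar p_t(v-\bar v)\Big)dy .
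\]
By \eqref{taylor} and $\bar s_v=\bar p_\theta$,
\[
-(p-\bar p)\bar u_y-\bar\theta_t(s-\bar s)+\bar p_t(v-\bar v)=-\ell\,\bar\theta\bar s_t+\mathcal R .
\]
We insert \eqref{bars} and integrate by parts. This gives $\mathcal E'=\int_0^1(T_1+T_2+T_3+\mathcal R)\,dy$, where $z=\theta/\bar\theta$ and
\begin{align*}
T_1&=S-\frac Sz-S_1-(z-1)\bar S,\\
T_2&=\kappa\Big(\frac{\ell_y\bar\theta_y}{\bar v}-\frac{\bar\theta\theta_y^2}{v\theta^2}+\frac{\bar\theta_y\theta_y}{v\theta}\Big),\\
T_3&=\frac{4ac}{3\sigma}\chi\ell_y-\frac{4ac}{3\eps}\bar\theta_y\av{\omega\Theta^3}-\frac c{\eps^2}\bar\theta\,\mathcal C .
\end{align*}
In $T_1$ we have used $\ell=z-1+O(\mathcal H)$. Completing squares, we find
\begin{align*}
T_1&=-\frac Sz+\Big(\frac1v+\frac1{\bar v}\Big)[\U_y,\bar\U_y]-z\bar S
\le\frac{vz}4\Big(\frac1v-\frac1{\bar v}\Big)^2[\bar\U_y,\bar\U_y]\le C\theta\av{\mathcal H},\\
T_2&=-\frac{\kappa\bar\theta\ell_y^2}v+\kappa\bar\theta_y\ell_y\Big(\frac1{\bar v}-\frac1v\Big)\le C\av{\mathcal H}.
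\end{align*}

\emph{Step 2: a weak form of Rosseland's law.} Let $\beta$ be smooth, with $\beta=\ln$ on $[K^{-1},K]$ and $\beta'$ compactly supported in $(0,\infty)$. Below, $\beta$ and $\beta'$ are evaluated at $\Theta$. From \eqref{J},
\begin{equation}\label{beta}
(v\av{\omega\beta})_t+\frac c\eps\av{\omega^2\beta}_y=\frac c{4a\eps^2}\av{\omega\beta'\Theta^{-3}Q}+O(|u_y|).
\end{equation}
By \eqref{taylor} and \eqref{elem},
\begin{equation}\label{betaR}
v\av{\omega\beta}=\mathcal R,\qquad3\av{\omega^2\beta}=\ln\theta+\mathcal R,\qquad\av{|\beta'\Theta^{-3}Q|}=\mathcal R .
\end{equation}
The function $\chi$ is $\frac12$-H\"older continuous in $t$ and vanishes at $y=0,1$. Extend it as a constant in $t$ beyond $T$, and let $\chi^\eps$ be its average over the times $(t,t+\eps^2)$. Then
\[
|\chi^\eps-\chi|\le C\eps,\qquad|\chi_y^\eps|+\eps|\chi_t^\eps|\le C .
\]
Put $\mathcal B=\eps\int_0^1\chi^\eps v\av{\omega\beta}\,dy$, so that $|\mathcal B|\le C\eps$. Test \eqref{beta} with $\eps\chi^\eps$ and move the $y$-derivative onto $\chi^\eps$. Use \eqref{betaR}, move the derivative back, and replace $\chi^\eps$ by $\chi$. We obtain
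\begin{equation}\label{ross}
\int_0^1\chi\frac{\theta_y}\theta\,dy=-\frac3c\mathcal B'+\int_0^1\Big(\frac3{4a\eps}\chi\av{\omega\beta'\Theta^{-3}Q}+\mathcal R\Big)dy .
\end{equation}

\emph{Step 3: the radiative terms.} Recall that $Q=a\sum_j\sigma_j(\vartheta_j^4-\Theta^4)$, and note that $\av{\omega\vartheta_j^3}=0$. By \eqref{ross},
\[
\int_0^1T_3\,dy=-\frac{4a}\sigma\mathcal B'
+\int_0^1\Big(ac\,\bar\theta\sum_j\sigma_j\Big\langle\frac{\varpi n_j}\eps-4\bar\theta^3\varpi^2-\frac{d_j}{\eps^2}\Big\rangle+\mathcal R\Big)dy,
\]
where
\[
\varpi=\frac{\omega\bar\theta_y}{\sigma\bar\theta},\qquad
n_j=\bar\theta^3\beta'\Theta^{-3}(\vartheta_j^4-\Theta^4)+\frac43(\vartheta_j^3-\Theta^3).
\]
By \eqref{elem}, $|n_j|\le2\Gamma d_j^{1/2}+Cd_j$ with $\Gamma=\bar\theta^3|\beta'|\Theta^{-1/2}+\Theta^{3/2}$. Therefore
\[
\frac{\varpi n_j}\eps-4\bar\theta^3\varpi^2-\frac{d_j}{\eps^2}\le\varpi^2(\Gamma^2-4\bar\theta^3)+\frac{Cd_j}\eps .
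\]
If $K^{-1}\le\Theta\le K$, then $\Gamma^2-4\bar\theta^3=(\bar\theta^3-\Theta^3)^2\Theta^{-3}\le C\mathcal H$. Otherwise $\Gamma^2\le C(1+\Theta^3)\le C\mathcal H$ by \eqref{res}. Altogether,
\[
\Big(\mathcal E+\frac{4a}\sigma\mathcal B\Big)'\le C(1+D)(\mathcal E+\eps),
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{A uniform lower bound of density}

\begin{lemma}\label{uniform}
On $[0,T_\eps]$ one has $v\le C$.
\end{lemma}

\begin{proof}
All double integrals are taken over subsets of $(0,1)\times(0,T_\eps)$. By \eqref{perp} and \eqref{en},
\[
\iint\av{\sqrt{1-\omega^2}\,Q}\,dydt\le C\eps^2 .
\]
Where $\theta\le K$, \eqref{elem} gives $\av{|Q|}\le C\av{|\theta^4-\Theta^4|}\le C(\mathcal C^{1/2}+\mathcal C)$, and the integral of this is at most $C\eps$. Where $\theta>K$, \eqref{res} gives $E\le C\av{\mathcal H}$, so the integrand is at least $\frac\pi4a\sigma_a\theta^4-C\av{\mathcal H}$. By Lemma \ref{relative}, it follows that
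\[
\iint_{\{\theta>K\}}\theta^4\,dydt\le C\eps .
\]
Moreover $E\le C+C\av{\mathcal H}$ everywhere. Now \eqref{cr2} with $d=\eps$ yields, for every $y_0$,
\[
\int_0^{T_\eps}P(y_0,t)\,dt\le C\eps+\frac C\eps\iint_{\{|y-y_0|<\eps\}}(\theta^4+E)\,dydt+C\int_0^{T_\eps}\|u\|_\infty dt\le C .
\]
Together with Lemma \ref{thetaD}, this gives $\sup_y\int_0^{T_\eps}\Pi\,dt\le C$. Hence $v\le C$ by \eqref{h}.
\end{proof}

For small $\eps$, Lemma \ref{uniform} strictly improves \eqref{boot}, so $T_\eps=T$. Since $\Phi(z)\ge(\sqrt z-1)^2$ and $C^{-1}\le v\le C$, the left side of the estimate in Theorem \ref{thm2} is at most $C\mathcal E$. Lemma \ref{relative} now completes the proof of Theorem \ref{thm2}.

\begin{thebibliography}{99}
\small
\bibitem{Buchler} J. R. Buchler, Radiation transfer in the fluid frame, J. Quant. Spectrosc. Radiat. Transfer 30 (1983), 395--407.
\bibitem{BD} C. Buet, B. Despr\'es, Asymptotic analysis of fluid models for the coupling of radiation and hydrodynamics, J. Quant. Spectrosc. Radiat. Transfer 85 (2004), 385--418.
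\bibitem{Castor} J. I. Castor, Radiation Hydrodynamics, Cambridge University Press, 2004.
\bibitem{CW} G.-Q. Chen, D. Wang, Global solutions of nonlinear magnetohydrodynamics with large initial data, J. Differential Equations 182 (2002), 344--376.
\bibitem{Dafermos} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.
\bibitem{deSimon} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.
\bibitem{DFN} B. Ducomet, E. Feireisl, \v S. Ne\v casov\'a, On a model in radiation hydrodynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 797--812.
\bibitem{DN1} B. Ducomet, \v S. Ne\v casov\'a, Global existence of solutions for the one-dimensional motions of a compressible viscous gas with radiation: an ``infrarelativistic model'', Nonlinear Anal. 72 (2010), 3258--3274.
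\bibitem{DN2} B. Ducomet, \v S. Ne\v casov\'a, Global weak solutions to the 1D compressible Navier--Stokes equations with radiation, Commun. Math. Anal. 8 (2010), no. 3, 23--65.
\bibitem{DN3} B. Ducomet, \v S. Ne\v casov\'a, Diffusion limits in a model of radiative flow, Ann. Univ. Ferrara 61 (2015), 17--59.
\bibitem{FN} E. Feireisl, A. Novotn\'y, Weak--strong uniqueness property for the full Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal. 204 (2012), 683--706.
\bibitem{GHM} M. Ghattassi, X. Huo, N. Masmoudi, On the diffusive limits of radiative heat transfer system I: well prepared initial and boundary conditions, arXiv:2007.13209.
\bibitem{GS} R. T. Glassey, W. A. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, Arch. Rational Mech. Anal. 92 (1986), 59--90.
\bibitem{HSS} B. Huang, X. Shi, Y. Sun, Global strong solutions to magnetohydrodynamics with density-dependent viscosity and degenerate heat-conductivity, Nonlinearity 32 (2019), 4395--4412.
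\bibitem{JLZ} Q. Ju, L. Li, Z. Zhang, Hilbert expansion of the coupled radiation-Euler in the equilibrium regime, arXiv:2609.15410.
\bibitem{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, J. Appl. Math. Mech. 41 (1977), 273--282.
\bibitem{MM} D. Mihalas, B. Weibel-Mihalas, Foundations of Radiation Hydrodynamics, Oxford University Press, 1984.
\bibitem{QY} X. Qin, Z. Yao, Global solutions to planar magnetohydrodynamic equations with radiation and large initial data, arXiv:1110.6057.
\bibitem{UT} M. Umehara, A. Tani, Global solution to the one-dimensional equations for a self-gravitating viscous radiative and reactive gas, J. Differential Equations 234 (2007), 439--463.
\bibitem{Zakharov} V. E. Zakharov, Benney equations and quasiclassical approximation in the method of the inverse problem, Funct. Anal. Appl. 14 (1980), 89--98.
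\bibitem{ZX} J. Zhang, F. Xie, Global solution for a one-dimensional model problem in thermally radiative magnetohydrodynamics, J. Differential Equations 245 (2008), 1853--1882.
\bibitem{ZZ} J. Zhang, H. Zhao, Global regularity for a radiation hydrodynamics model with viscosity and thermal conductivity, arXiv:2204.04760.
\end{thebibliography}
\end{document}
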